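\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\def\pp{{\mathfrak{p}}}
\def\qq{{\mathfrak{q}}}
\def\cc{{\mathfrak{c}}}
\def\SRes{{\mathrm{SRes}}}
\DeclareMathOperator{\ord}{ord}
\def\Cc{\mathcal{C}}
\def\Lc{\mathcal{L}}
\def\Oc{\mathcal{O}}
\def\Ob{\overline{\mathcal{O}}}
\def\PP{\mathbb{P}}
\def\KK{\mathbb{K}}
\newcommand{\ud}[1]{\underline{#1}}

\title[On the adjoint pencils in the moving curve ideal]{On the adjoint
pencils in the moving curve ideal of a rational plane curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

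\begin{abstract}
Bus\'e proved that the first-order subresultants of a $\mu$-basis of a
rational plane curve $\Cc$ are adjoint to $\Cc$ and that, under genericity
conditions, the moving curves of degree $\deg\Cc-2$ or $\deg\Cc-1$ that follow
the parametrization and are linear in the parameters are adjoint pencils. We
give a short proof of both statements, in any characteristic. Its main
ingredient is that the normalization of $\Cc$ at a point of multiplicity $m$
is generated by $1,t,\ldots,t^{m-1}$, where $t$ is the parameter. The
genericity conditions also turn out to be necessary.
\end{abstract}

\maketitle

\section{Introduction}

Let $\KK$ be an algebraically closed field of any characteristic, and consider
a map
\begin{eqnarray*}
 \PP^1 & \xrightarrow{\phi} & \PP^2 \\
(X_1:X_2) & \mapsto & (g_1:g_2:g_3)(X_1,X_2)
\end{eqnarray*}
given by three forms of degree $d\geq 3$ in $R=\KK[X_1,X_2]$ without common
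factor. We assume that $\phi$ is birational onto its image $\Cc$. Thus $\Cc$
is an irreducible curve of degree $d$ and $\phi$ is its normalization. We set
$A=\KK[T_1,T_2,T_3]$, and write $D(g)$ for $D(g_1,g_2,g_3)$ when $D\in A$.

A \emph{moving curve following} $\phi$ is a polynomial in $A[X_1,X_2]$ that
vanishes under the substitution $T_i\mapsto g_i$. We are concerned with those
that are linear in $X_1,X_2$, that is to say with the vector spaces
$$\Lc_n(\phi)=\{X_1D_1+X_2D_2 \ : \ D_1,D_2\in A_n,\ \
X_1D_1(g)+X_2D_2(g)=0\}.$$
Such a moving curve is an \emph{adjoint pencil} if $D_1$ and $D_2$ are adjoint
to $\Cc$ (Definition \ref{def:adjoint}). A link between adjoint pencils and the
spaces $\Lc_{d-2}(\phi)$, $\Lc_{d-1}(\phi)$ was conjectured by Cox
\cite[Conjecture 3.8]{Cox08}. The main result of Bus\'e's paper \cite{Bus09}
makes it precise in two statements.
\begin{itemize}
\item[(I)] The first-order subresultants of a $\mu$-basis of $\phi$ define
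curves adjoint to $\Cc$, and yield explicit adjoint pencils in
$\Lc_{d-2}(\phi)$ \cite[Theorem 4.8]{Bus09}.
\item[(II)] Under explicit genericity conditions, all the elements of
$\Lc_{d-2}(\phi)$ and $\Lc_{d-1}(\phi)$ are adjoint pencils
\cite[Corollaries 4.9--4.11]{Bus09}.
\end{itemize}

\subsection*{Content of the paper}
Our purpose is to give a simpler proof of (I) and (II).

In \cite{Bus09}, statement (I) is first obtained for the principal
subresultant. The proof combines a criterion for adjunction in terms of polar
curves \cite[Theorem 6.3.1]{CA00}, a formula for the derivative of a
resultant, and the computation of the order of a Jacobian along each branch.
The later account in \cite[Section 2]{BD12}, in characteristic zero, relies on
this proof. The other subresultants and statement (II) are then reached by
computing generators of the moving curve ideal, case by case, with
Jouanolou's duality, Morley forms and Buchsbaum--Rim complexes.

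None of these tools is used here. Section \ref{local} proves two elementary
local lemmas: the elements of the conductor are adjoint, and the normalization
at a point of multiplicity $m$ is generated by $1,t,\ldots,t^{m-1}$. In
Section \ref{adj} we observe that the subresultants restrict on $\Cc$ to a
geometric progression $F,tF,\ldots,t^{d-2}F$. This puts $F$ in the conductor
and gives (I) (Theorem \ref{thm:sres}). In the same way, the two coefficients
of a moving curve in $\Lc_n(\phi)$ give a progression $F,tF$, which is long
enough at a double point. The genericity conditions allow only double points,
and (II) follows for all $n$ (Theorem \ref{thm:double} and Corollary
\ref{cor:generic}). The last two subsections are complements: we recover the
factorization of the Taylor resultant and prove a converse to (II). The
generators of the moving curve ideal, which are the other subject of
\cite{Bus09}, are neither needed nor studied.

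The idea of reading the conductor from minors is not new. Its relation with
Fitting ideals was studied by Piene \cite{Pie79} and by Mond and Pellikaan
\cite{MP89}, from whom we borrow the use of Cramer's rule to place minors in
the conductor. For rational plane curves, Cox, Kustin, Polini and Ulrich
\cite[Section 8]{CKPU13} compute the conductor from the syzygies of
$g_1,g_2,g_3$. We need less than these works provide. A set of generators of
the normalization replaces a presentation, and only the easy inclusion of the
minors in the conductor is required.

\subsection*{$\mu$-bases and their subresultants}
By the Hilbert--Burch Theorem (see \cite{CSC98}), the syzygies of $g_1,g_2,g_3$
have a basis $(p_1,p_2,p_3)$, $(q_1,q_2,q_3)$ of degrees $\mu$ and $d-\mu$,
with $1\leq\mu\leq d-\mu$, whose cross product is a non-zero constant multiple
of $(g_1,g_2,g_3)$. The moving curves
$$p(\ud{X},\ud{T})=p_1T_1+p_2T_2+p_3T_3, \qquad
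q(\ud{X},\ud{T})=q_1T_1+q_2T_2+q_3T_3$$
are called a \emph{$\mu$-basis} of $\phi$. Since the $g_i$ have no common
root, for all $a\in\PP^1$ and $\pp\in\PP^2$ we have
\begin{equation}\label{graph}
p(a,\pp)=q(a,\pp)=0 \iff \pp=\phi(a).
\end{equation}

Let $M$ be the matrix, in the monomial bases, of the $A$-linear map
$$A[\ud{X}]_{d-\mu-2}\oplus A[\ud{X}]_{\mu-2}\rightarrow A[\ud{X}]_{d-2}:
(u,v)\mapsto up+vq,$$
where the subscripts are degrees in $X_1,X_2$. It has $d-1$ rows and $d-2$
columns, and its entries are linear forms in $A$. For $w\in R_{d-2}$, denote by
$[w]$ the column of its coefficients and set
$$S(w)=\det\left(M \mid [w]\right)\in A_{d-2}.$$
The \emph{first-order subresultants} of $p$ and $q$ are the signed maximal
minors of $M$, namely
$$\SRes_i(p,q)=S(X_1^iX_2^{d-2-i}), \qquad i=0,\ldots,d-2.$$

\section{The normalization at a singular point}\label{local}

\subsection{Adjoint curves and the conductor}
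Consider a point $\pp$ of multiplicity $m$ on a reduced curve in a smooth
surface, with local equation $f\in\KK[[x,y]]$. If $F\in\KK[[x,y]]$ has order at
least $m-1$, its \emph{virtual transform} is its pull-back to the blow-up of
$\pp$, divided by the $(m-1)^{\text{th}}$ power of an equation of the
exceptional curve.

\begin{definition}\label{def:adjoint}
If $m=1$, every $F$ is \emph{adjoint} to the curve at $\pp$. If $m\geq2$, then
$F$ is \emph{adjoint} at $\pp$ when $\ord F\geq m-1$ and the virtual transform
of $F$ is adjoint to the strict transform of the curve at each of its points
over $\pp$. A form $D\in A$ is \emph{adjoint to} $\Cc$ if its local equation is
adjoint at every point of $\Cc$.
\end{definition}

The recursion stops because finitely many blow-ups make the curve smooth
\cite[V.3.8]{Har77}. This is the notion used in \cite[Definition 4.1]{Bus09}:
$D$ goes with virtual multiplicity $m_\qq-1$ through each singular point $\qq$
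of multiplicity $m_\qq$, whether proper (that is, lying in $\PP^2$) or
infinitely near. Notice that the series adjoint at $\pp$ form an ideal.

Let $\Oc=\KK[[x,y]]/(f)$. Its normalization $\Ob$ is a finite $\Oc$-module, and
is a product of power series rings in one variable, one for each branch. The
\emph{conductor}
$$\cc=\{F\in\Oc \ : \ F\Ob\subset\Oc\}$$
is an ideal of $\Ob$. The next lemma is one half of a classical
characterization of adjoints (see \cite{Gor52}); we prove it from the
definition.

\begin{lemma}\label{lem:cond}
If the class of $F\in\KK[[x,y]]$ lies in $\cc$, then $F$ is adjoint at $\pp$.
\end{lemma}
\begin{proof}
We use induction on the number of blow-ups needed to make the curve smooth over
$\pp$, and may assume $m\geq 2$. Choose $x,y$ so that $x=0$ is not tangent to
the curve. By Weierstrass preparation we can take
$f=y^m+a_1(x)y^{m-1}+\cdots+a_m(x)$, where $x^i$ divides $a_i$. Setting $y=xz$
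gives $f=x^m\tilde f$, with $\tilde f\in\KK[[x]][z]$ monic of degree $m$. The
ring $\Oc'=\KK[[x]][z]/(\tilde f)$ is the product of the completed local rings
of the strict transform at its points over $\pp$, and
\begin{equation}\label{bases}
\Oc=\bigoplus_{i=0}^{m-1}\KK[[x]]\,x^iz^i \ \subset \
\Oc'=\bigoplus_{i=0}^{m-1}\KK[[x]]\,z^i \ \subset \ \Ob.
\end{equation}

Take a non-zero element of $F\Ob$ and write it $x^kG$ with
$G\in\Oc'\setminus x\Oc'$. Modulo $x$, the element $G$ is a non-zero polynomial
in $z$ of some degree $e\leq m-1$. Hence the coordinate of $z^{m-1-e}G$ on
$z^{m-1}$ is a unit of $\KK[[x]]$. But $x^kz^{m-1-e}G\in F\Ob\subset\Oc$, so
\eqref{bases} forces $k\geq m-1$. Therefore
$$F\Ob\ \subset\ x^{m-1}\Oc'=\bigoplus_{i=0}^{m-1}\KK[[x]]\,x^{m-1-i}y^i.$$
Since $\ord f=m$, this shows that $\ord F\geq m-1$. It also shows that the
virtual transform $F/x^{m-1}$ multiplies $\Ob$, which is the normalization of
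$\Oc'$, into $\Oc'$. So it lies in the conductor of each factor of $\Oc'$, and
the induction hypothesis applies.
\end{proof}

\subsection{Generators of the normalization}\label{sec:gen}
Now let $\pp$ be a proper point of multiplicity $m$ on $\Cc$. After a linear
change of $T_1,T_2,T_3$ we have $\pp=(0:0:1)$. We take $x=T_1/T_3$ and
$y=T_2/T_3$, and use $D/T_3^n$ as the local equation of $D\in A_n$; its image
in $\Ob$ is $D(g)/g_3^n$.

Set $h=\gcd(g_1,g_2)$. The roots of $h$ are the points $a\in\phi^{-1}(\pp)$,
which correspond to the branches of $\Cc$ at $\pp$. The order of $h$ at $a$ is
$e_a=\min(\ord_ax,\ord_ay)$, the multiplicity of the branch. Consequently
\begin{equation}\label{degh}
m=\sum_a e_a=\deg h\leq d-1,
\end{equation}
where the inequality holds because $g_1$ and $g_2$ are linearly independent,
$\Cc$ not being a line. Finally, choose a basis $\ell_0,\ell_1$ of $R_1$ such
that $\ell_0$ does not divide $h$, and set $t=\ell_1/\ell_0\in\Ob$.

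\begin{lemma}\label{lem:gen}
We have $\Ob=\Oc+t\Oc+\cdots+t^{m-1}\Oc$.
\end{lemma}
\begin{proof}
Since $\Ob=\prod_a\KK[[t-t(a)]]$ and the values $t(a)$ are distinct, the
Chinese Remainder Theorem gives
$$\Ob/(x,y)\Ob\ \simeq\ \KK[t]\Big/\Big(\prod_a(t-t(a))^{e_a}\Big).$$
This vector space has the basis $1,t,\ldots,t^{m-1}$, and we conclude by
Nakayama's Lemma.
\end{proof}

These generators are the usual ones for a map of corank at most one
\cite{MP89}. What matters below is that $t$ is a coordinate on the whole line,
so that it serves all the branches at once.

\section{Adjoint pencils}\label{adj}

\subsection{The first-order subresultants}
We begin with the known fact that subresultants invert the parametrization
(see \cite{CS01,BD04,Bus09}). It is an instance of Cramer's rule.

\begin{lemma}\label{lem:cramer}
There is a non-zero form $\Delta\in R$ of degree $(d-1)(d-2)$ such that
$$S(w)(g)=\Delta\, w \quad\text{for all } w\in R_{d-2}.$$
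\end{lemma}
\begin{proof}
Let $r$ be the row of the monomials of degree $d-2$, so that $r\cdot[w]=w$.
Since $p$ and $q$ follow $\phi$, we have $r\cdot M(g)=0$. Over the field
$\KK(X_1,X_2)$, the linear form $c\mapsto\det(M(g)\mid c)$ therefore vanishes
on the hyperplane $r\cdot c=0$. So it equals $c\mapsto\Delta\,(r\cdot c)$ for
some $\Delta\in\KK(X_1,X_2)$, which is the claimed identity. As
$\Delta X_1^{d-2}$ and $\Delta X_2^{d-2}$ both lie in $R_{d(d-2)}$, we get
$\Delta\in R_{(d-1)(d-2)}$.

To see that $\Delta\neq0$, pick $\qq\in\PP^2\setminus\Cc$. By \eqref{graph}, the
forms $p(\ud{X},\qq)$ and $q(\ud{X},\qq)$ have no common root. Hence a relation
$u\,p(\ud{X},\qq)+v\,q(\ud{X},\qq)=0$ with $\deg u<d-\mu$ is trivial, and
$M(\qq)$ has rank $d-2$. Thus some $S(w)$ is non-zero. Its degree is less than
$d$, so it does not vanish identically on $\Cc$.
\end{proof}

\begin{theorem}[$\mu\geq 1$, $d\geq 3$]\label{thm:sres}
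For every non-zero $w\in R_{d-2}$, the equation $S(w)=0$ defines a curve of
degree $d-2$ adjoint to $\Cc$. In particular this holds for
$\SRes_0(p,q),\ldots,\SRes_{d-2}(p,q)$, and the polynomials
\begin{equation}\label{pencils}
X_1\SRes_i(p,q)-X_2\SRes_{i+1}(p,q), \qquad i=0,\ldots,d-3,
\end{equation}
are adjoint pencils that belong to $\Lc_{d-2}(\phi)$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:cramer}, $S(w)\neq0$ and the polynomials \eqref{pencils}
follow $\phi$. Fix $\pp\in\Cc$ and use the notation of Section \ref{sec:gen}.
For $j=0,\ldots,d-2$, let $F_j\in\Oc$ be the class of the local equation of
$S(\ell_0^{d-2-j}\ell_1^j)$. Lemma \ref{lem:cramer} gives $F_j=t^jF_0$. Since
$m-1\leq d-2$ by \eqref{degh}, Lemma \ref{lem:gen} yields
$$F_0\Ob=F_0\Oc+F_1\Oc+\cdots+F_{m-1}\Oc\ \subset\ \Oc.$$
Thus $F_0\in\cc$, and hence $F_j=t^jF_0\in\cc$ for all $j$. The class of the
local equation of $S(w)$ is a linear combination of the $F_j$, so $S(w)$ is
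adjoint at $\pp$ by Lemma \ref{lem:cond}.
\end{proof}

This proves (I). Up to sign and numbering, the pencils \eqref{pencils} are the
determinants that appear in \cite[Corollaries 4.9--4.11]{Bus09}.

\subsection{The case of double points}
The same argument applies to any moving curve linear in $X_1,X_2$ when the
multiplicities are at most $2$. Infinitely near singularities are allowed.

\begin{theorem}\label{thm:double}
If all the proper singular points of $\Cc$ have multiplicity $2$, then for all
$n$ every element of $\Lc_n(\phi)$ is an adjoint pencil.
\end{theorem}
\begin{proof}
Let $X_1D_1+X_2D_2\in\Lc_n(\phi)$ and let $\pp$ be a singular point. Write
$X_1D_1+X_2D_2=\ell_0E_0+\ell_1E_1$, where $E_0,E_1$ span the same subspace of
$A_n$ as $D_1,D_2$. The classes $F_0,F_1\in\Oc$ of their local equations
satisfy $F_0+tF_1=0$. By Lemma \ref{lem:gen} we have $\Ob=\Oc+t\Oc$, so
$$F_1\Ob=F_1\Oc+F_0\Oc\ \subset\ \Oc.$$
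Thus $F_1$ and $F_0=-tF_1$ lie in $\cc$, and Lemma \ref{lem:cond} applies.
\end{proof}

For $n<d$, a non-zero element of $\Lc_n(\phi)$ is a true pencil, meaning that
$D_1,D_2$ are linearly independent: otherwise both would vanish on $\Cc$.

To obtain (II), it remains to check that the genericity conditions of
\cite{Bus09}, listed below, exclude points of higher multiplicity.

\begin{corollary}[$\mu\geq2$]\label{cor:generic}
For all $n$, and in particular for $n=d-2$ and $n=d-1$, every element of
$\Lc_n(\phi)$ is an adjoint pencil in each of the following cases:
\begin{itemize}
\item[\rm (a)] $\mu=2$ and $d=4$;
\item[\rm (b)] $\mu=2$, $d>4$, and the coefficients $U_0,U_1,U_2\in A_1$ of $p$
have no common zero in $\PP^2$;
\item[\rm (c)] $\mu\geq3$, and the $(d-4)$-minors of the matrix $N$ of
$$A[\ud{X}]_{d-\mu-3}\oplus A[\ud{X}]_{\mu-3}\rightarrow A[\ud{X}]_{d-3}:
(u,v)\mapsto up+vq$$
have no common zero in $\PP^2$.
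\end{itemize}
\end{corollary}
\begin{proof}
Suppose that $\pp=(0:0:1)$ has multiplicity $m\geq3$. The form
$h=\gcd(g_1,g_2)$ has degree $m$ and is prime to $g_3$. The relations
$\sum p_ig_i=\sum q_ig_i=0$ then show that $h$ divides $p_3=p(\ud{X},\pp)$ and
$q_3=q(\ud{X},\pp)$, as observed in \cite[Proposition 2.1]{BD12}.

In case (a), these two quadratic forms must be zero, so $\phi$ is constant by
\eqref{graph}. In case (b), $p(\ud{X},\pp)$ must be zero, so $U_0,U_1,U_2$
vanish at $\pp$. In case (c), the columns of $N(\pp)$ are forms of degree $d-3$
divisible by a fixed cubic factor of $h$, so $N(\pp)$ has rank at most $d-5$.
Each case is a contradiction, and Theorem \ref{thm:double} applies.
\end{proof}

\begin{remark}[$\mu=1$]
The adjunction statements of \cite[Propositions 4.3 and 4.4]{Bus09} are also
covered. If $d=3$, Theorem \ref{thm:double} applies by \eqref{degh}. For any
$d$, if $p=U_0X_1+U_1X_2$ then $M$ is bidiagonal and its maximal minors generate
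$(U_0,U_1)^{d-2}$. By Theorem \ref{thm:sres} all the forms in this ideal are
adjoint, and the determinant considered there has its coefficients in this
ideal by construction.
\end{remark}

\subsection{The Taylor resultant}
In \cite[Section 4.4]{Bus09}, Abhyankar's Taylor resultant
\cite[Lecture 19]{Abh90} is extended to rational parametrizations as the
polynomial $\SRes_0(p,q)(g(t,1))$. By Lemma \ref{lem:cramer}, this is
$\Delta(t,1)$. Its factorization (see also \cite[Section 2]{BD12}) now follows
by counting degrees with the genus formula \cite[V.3.9.2]{Har77}
\begin{equation}\label{genus}
\sum_\qq m_\qq(m_\qq-1)=(d-1)(d-2),
\end{equation}
where $\qq$ runs over the proper and infinitely near singular points of $\Cc$.
For $a\in\PP^1$, let $e_{a,\qq}$ be the multiplicity at $\qq$ of the branch
defined by $a$ (zero if the branch does not go through $\qq$), and set
$$\epsilon_a=\sum_\qq e_{a,\qq}(m_\qq-1).$$

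\begin{proposition}\label{prop:taylor}
We have $\ord_a\Delta=\epsilon_a$ for all $a\in\PP^1$. Moreover, $S$ is an
isomorphism from $R_{d-2}$ onto the space of forms of degree $d-2$ adjoint to
$\Cc$.
\end{proposition}
\begin{proof}
Let $F$ be adjoint at $\pp=\phi(a)$. With coordinates as in the proof of Lemma
\ref{lem:cond}, $F$ is $x^{m_\pp-1}$ times its virtual transform, and
$\ord_ax=e_{a,\pp}$. By induction along the branch, $\ord_aF\geq\epsilon_a$.
Applying this to $S(w)$ with $w(a)\neq0$, we get $\ord_a\Delta\geq\epsilon_a$.
But $\sum_ae_{a,\qq}=m_\qq$, so \eqref{genus} reads
$\sum_a\epsilon_a=\deg\Delta$. Hence $\ord_a\Delta=\epsilon_a$ for all $a$.

It follows that $\Delta$ divides $D(g)$ for any adjoint form $D\in A_{d-2}$, say
$D(g)=\Delta w$ with $w\in R_{d-2}$. Then $D-S(w)$ vanishes on $\Cc$ and has
degree less than $d$, so $D=S(w)$. Finally, $S$ is injective by Lemma
\ref{lem:cramer}.
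\end{proof}

Thus the roots of $\Delta$ are the parameters of the singular points, and the
orders of the roots over $\pp$ add up to $\sum m_\qq(m_\qq-1)$, for $\qq$ equal
or infinitely near to $\pp$. Together with the value of $\deg\Delta$, these are
the properties (P1)--(P3) of \cite{Bus09}, in homogeneous form.

\subsection{The case of a point of multiplicity $\geq 3$}
Examples of Jia reported in \cite{Bus09} show that (II) needs some hypothesis.
Cortadellas Ben\'itez and D'Andrea \cite[Section 4]{CD14} studied its failure
when $\mu=2$ and $\Cc$ has a point of multiplicity $d-2\geq3$. In fact the
hypothesis of Theorem \ref{thm:double} is necessary for every $\mu$.

\begin{proposition}\label{prop:converse}
If $\Cc$ has a proper point of multiplicity $m\geq3$, then for all $n\geq d-2$
some element of $\Lc_n(\phi)$ is not an adjoint pencil.
\end{proposition}
\begin{proof}
Multiplication by a linear form that vanishes at no singular point does not
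affect adjunction, so we may assume $n=d-2$. By Proposition \ref{prop:taylor},
the adjoint pencils in $\Lc_{d-2}(\phi)$ are the $X_1S(w_1)+X_2S(w_2)$ with
$X_1w_1+X_2w_2=0$. They form a space of dimension $d-2$, with basis
\eqref{pencils}. On the other hand, $\Lc_{d-2}(\phi)$ is the kernel of
$$A_{d-2}\oplus A_{d-2}\rightarrow R_{(d-1)^2}:
(D_1,D_2)\mapsto X_1D_1(g)+X_2D_2(g).$$
The dimensions of the source and the target differ by
$d(d-1)-(d-1)^2-1=d-2$, so it suffices to show that this map is not surjective.
Put the point at $(0:0:1)$. Modulo $h=\gcd(g_1,g_2)$, the image is spanned by
$X_1g_3^{d-2}$ and $X_2g_3^{d-2}$, whereas $R/(h)$ has dimension $m\geq3$ in
degree $(d-1)^2$.
\end{proof}

In particular, the conditions in Corollary \ref{cor:generic} (b) and (c) are
necessary. Indeed, suppose that one of them fails at $\pp=(0:0:1)$. Then $p_3$
and $q_3$ have a common factor of degree at least $3$: in case (b) because
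$p_3=0$ and $d-2\geq 3$, and in case (c) because there is a non-trivial relation
$up_3+vq_3=0$ of degree $d-3$. By the Hilbert--Burch Theorem this factor divides
$g_1$ and $g_2$, so $\pp$ has multiplicity at least $3$.

\begin{thebibliography}{CKPU13}

\bibitem[Abh90]{Abh90}
Shreeram~S. Abhyankar.
\newblock {\em Algebraic geometry for scientists and engineers}.
\newblock Math. Surveys Monogr. 35, Amer. Math. Soc., 1990.

\bibitem[BD04]{BD04}
Laurent Bus\'e and Carlos D'Andrea.
\newblock Inversion of parameterized hypersurfaces by means of subresultants.
\newblock In {\em ISSAC 2004}, pages 65--71. ACM, 2004.

\bibitem[BD12]{BD12}
Laurent Bus\'e and Carlos D'Andrea.
\newblock Singular factors of rational plane curves.
\newblock {\em J. Algebra}, 357:322--346, 2012. arXiv:0912.2723.

\bibitem[Bus09]{Bus09}
Laurent Bus\'e.
\newblock On the equations of the moving curve ideal of a rational algebraic
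plane curve.
\newblock {\em J. Algebra}, 321:2317--2344, 2009. arXiv:0712.2671.

\bibitem[CA00]{CA00}
Eduardo Casas-Alvero.
\newblock {\em Singularities of plane curves}.
\newblock London Math. Soc. Lecture Note Ser. 276, Cambridge University Press,
2000.

\bibitem[CD14]{CD14}
Teresa Cortadellas Ben\'itez and Carlos D'Andrea.
\newblock Minimal generators of the defining ideal of the Rees algebra
associated with a rational plane parametrization with $\mu=2$.
\newblock {\em Canad. J. Math.}, 66, 2014. arXiv:1301.6286.

\bibitem[CKPU13]{CKPU13}
David Cox, Andrew~R. Kustin, Claudia Polini, and Bernd Ulrich.
\newblock A study of singularities on rational curves via syzygies.
\newblock {\em Mem. Amer. Math. Soc.}, 222, 2013. arXiv:1102.5072.

\bibitem[Cox08]{Cox08}
David~A. Cox.
\newblock The moving curve ideal and the Rees algebra.
\newblock {\em Theoret. Comput. Sci.}, 392:23--36, 2008.

\bibitem[CS01]{CS01}
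Eng-Wee Chionh and Thomas~W. Sederberg.
\newblock On the minors of the implicitization B\'ezout matrix for a rational
plane curve.
\newblock {\em Comput. Aided Geom. Design}, 18:21--36, 2001.

\bibitem[CSC98]{CSC98}
David~A. Cox, Thomas~W. Sederberg, and Falai Chen.
\newblock The moving line ideal basis of planar rational curves.
\newblock {\em Comput. Aided Geom. Design}, 15:803--827, 1998.

\bibitem[Gor52]{Gor52}
Daniel Gorenstein.
\newblock An arithmetic theory of adjoint plane curves.
\newblock {\em Trans. Amer. Math. Soc.}, 72:414--436, 1952.

\bibitem[Har77]{Har77}
Robin Hartshorne.
\newblock {\em Algebraic geometry}.
\newblock Grad. Texts in Math. 52, Springer, 1977.

\bibitem[MP89]{MP89}
David Mond and Ruud Pellikaan.
\newblock Fitting ideals and multiple points of analytic mappings.
\newblock In {\em Algebraic geometry and complex analysis (P\'atzcuaro, 1987)},
Lecture Notes in Math. 1414, pages 107--161. Springer, 1989.

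\bibitem[Pie79]{Pie79}
Ragni Piene.
\newblock Ideals associated to a desingularization.
\newblock In {\em Algebraic geometry (Copenhagen, 1978)}, Lecture Notes in Math.
732, pages 503--517. Springer, 1979.

\end{thebibliography}

\end{document}
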